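# Edge doublets and population dynamics of long bosonic Josephson junctions beyond the two-mode and hydrodynamic approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the low-energy spectrum of a long bosonic Josephson junction directly from the two-dimensional Gross-Pitaevskii equation, in the limit of a small longitudinal trap frequency $\omega_x$. We prove that, for every barrier height and density, the lowest transversely antisymmetric Bogoliubov modes form doublets bound to the ends of the junction. Their frequencies lie above the single-particle tunnel splitting by amounts proportional to $\omega_x^{2/3}$, with coefficients fixed by a Painlevé II boundary layer. We also obtain the exponential rate of the lowest doublet splitting, the excitation amplitudes of the edge modes, and the limiting time dependence of the population imbalance.

## I. Introduction

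Two weakly linked Bose-Einstein condensates exchange atoms coherently, and in a compact trap this exchange is well described by the two-mode Josephson equations [1]. Elongated junctions behave differently. Experiments on them show several oscillation frequencies [2] and fast relaxation [3].

Momme, Bidasyuk and Weyrauch [4] traced the multiple frequencies to a family of Bogoliubov modes of the two-dimensional Gross-Pitaevskii equation (GPE). At intermediate barrier heights they found numerically that the lowest of these modes form almost degenerate pairs at the ends of the cloud. They reproduced these features qualitatively with a one-dimensional hydrodynamic model. Similar modes were later found in a box trap and related to imaginary wave numbers of a two-mode dispersion relation [5]. The origin of the localization and its dependence on the trap were left open there. Mennemann *et al.* [6] solved a reduced hydrodynamic model in terms of oblate spheroidal functions and described dephasing in the local density approximation. Nonlinear relaxation has recently been studied in an inhomogeneous sine-Gordon model [7].

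These analytical treatments freeze the transverse profile of the condensates, and the hydrodynamic ones also omit the quantum pressure. At the end of a cloud the quantum pressure is essential and produces a boundary layer described by the second Painlevé equation [8, 9]. For a single condensate this layer binds no Bogoliubov modes [10], although it does produce eigenvalue doublets of one of the two linearized operators [11].

In the present work we make neither approximation. We show that in a sufficiently long junction the boundary layer binds an arbitrarily large number of Bogoliubov doublets, for any nonzero barrier. The main new ingredient is an inequality for the transverse double well: repulsion raises the lowest odd frequency above the single-particle tunnel splitting at every density. From it we derive the frequencies and splittings of the doublets. We then calculate the population dynamics and treat weak coupling in a one-dimensional model. The longer proofs are given in the appendices.

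## II. Model of the long junction

We use the trap of Ref. [4], with repulsive interaction $g>0$, and set $\hbar=m=\omega_y=1$. The transverse potential is

$$W(y)=\tfrac12y^2+V_b\,e^{-2y^2/\lambda^2},\qquad V_b>0 .$$

Let $e_0$ be its lowest level and $h=-\frac12\partial_y^2+W-e_0$. The two lowest normalized states satisfy $h\chi_0=0$ and $h\chi_1=\Delta\chi_1$, and are positive for $y>0$. Thus $\Delta$ is the single-particle tunnel splitting. We also define

$$g_0=\int\chi_0^4\,dy,\qquad \gamma=\frac1{g_0}\int\chi_0^2\chi_1^2\,dy .$$

We multiply the longitudinal coordinate by $\epsilon=\omega_x/\omega_y$ and absorb $\sqrt g$ into the wave function. The ground state is then the unique positive solution of

$$\Big(-\frac{\epsilon^2}{2}\partial_x^2+h+\psi^2\Big)\psi=\nu(x)\psi,\qquad \nu(x)=\nu_0-\frac{x^2}{2}, \tag{1}$$

where $\nu_0=\mu-e_0>0$. The cloud ends at $x=\pm R$, with $R=\sqrt{2\nu_0}$. We take $\epsilon\to0$ at fixed $V_b$, $\lambda$ and $\nu_0$, so the junction becomes longer at fixed central density. The letters $c$ and $C$ denote positive constants independent of $\epsilon$.

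The transverse profile at local chemical potential $\nu>0$ is the positive solution of $(h+\phi_\nu^2)\phi_\nu=\nu\phi_\nu$. We put $\phi_\nu=0$ for $\nu\le0$. The profile is analytic in $\nu>0$, and bifurcation from $\chi_0$ gives $\phi_\nu^2=\nu\chi_0^2/g_0+o(\nu)$ uniformly in $y$.

Near the end of the cloud the natural energy, length and coordinate are

$$\delta=(\nu_0\epsilon^2)^{1/3},\qquad \ell=\delta/R,\qquad s=(R-x)/\ell ,$$

so that $\epsilon^2/2\ell^2=\delta$ and $\nu/\delta=s-\ell s^2/2R$. Let $q(s)$ be the Hastings-McLeod solution [12] of

$$q''=q^3-sq,\qquad q(-\infty)=0,\qquad q\sim\sqrt s\quad(s\to+\infty).$$

Appendix B proves three properties of the ground state:

$$\psi(x,y)\ge\phi_{\nu(x)-4\delta}(y), \tag{2}$$

$$\psi\to\phi_{\nu(x)}\quad\text{in }L^2\text{ and locally uniformly}, \tag{3}$$

$$U\equiv\psi/\sqrt\delta\to q(s)\chi_0(y)/\sqrt{g_0}. \tag{4}$$

The last limit holds in $L^2(ds\,dy)$ on every strip of bounded $s$. On such strips $U$ is also bounded in $L^4$, and the integral of $U^2$ over $|s-s_0|<1$ is at most $C(1+s_0^2)$.

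## III. Bogoliubov-de Gennes formalism

In terms of $a=u-v$ and $b=u+v$ the Bogoliubov equations are

$$L_-a=\omega b,\qquad L_+b=\omega a,\qquad L_\mp=-\frac{\epsilon^2}{2}\partial_x^2+h-\nu(x)+(2\mp1)\psi^2 . \tag{5}$$

From now on all operators act on functions odd in $y$, where $L_\mp>0$. Following Ref. [4], we call a mode type B if it is even in $x$ and type C if it is odd. We may therefore work on $x>0$ with a Neumann or a Dirichlet condition at $x=0$.

The inverse frequencies are the singular values of $L_+^{-1/2}L_-^{-1/2}$. Hence the number of frequencies below $\omega$ equals the number of negative eigenvalues of

$$M(\omega)=\begin{pmatrix}L_-&-\omega\\-\omega&L_+\end{pmatrix},$$

and a mode $\Phi=(a,b)$ satisfies $M(\omega)\Phi=0$. The off-diagonal entries are negative, so the lowest mode of each type is nondegenerate and positive for $x,y>0$.

The corresponding transverse problem has the operators $l_\mp(\nu)=h-\nu+(2\mp1)\phi_\nu^2$ and the odd frequencies $\Omega_0(\nu)<\Omega_1(\nu)\le\dots$. In Appendix A we prove that

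$$\gamma>\tfrac12,\qquad \Omega_0(\nu)>\Delta\qquad\text{for all }V_b>0,\ \nu>0 . \tag{6}$$

Both inequalities become equalities at $V_b=0$, where $(a,b)=(y\phi_\nu,-\phi_\nu')$ is the Kohn mode.

Let $G(\nu)$ be the lowest eigenvalue of

$$T(\nu)=\begin{pmatrix}l_-(\nu)&-\Delta\\-\Delta&l_+(\nu)\end{pmatrix}.$$

The operator $T_0=T(0)$ is nonnegative. Its kernel is spanned by $\chi_1\mathbf e$, with $\mathbf e=(1,1)/\sqrt2$, and is separated from the rest of the spectrum by a gap. For $\nu\le0$ we have $G=-\nu$. For small $\nu>0$, first-order perturbation theory gives $G=(2\gamma-1)\nu+o(\nu)$. For any $\nu>0$, the inequality $\Omega_0>\Delta$ is equivalent to $G>0$. Since $G$ is continuous, Eq. (6) implies

$$G(\nu)\ge c|\nu|\qquad(\nu\le\nu_0). \tag{7}$$

We now write $M(\omega)=-\frac{\epsilon^2}{2}\partial_x^2+M_\perp(x)+(\Delta-\omega)\sigma_x$, where $\sigma_x$ is the Pauli matrix and

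$$M_\perp(x)=T_0-\nu(x)+\psi^2\,\mathrm{diag}(1,3).$$

Equation (2) gives

$$M_\perp(x)\ge G(\nu(x)-4\delta)-4\delta . \tag{8}$$

We also have $M_\perp\ge T_0-\nu(x)$. A convex combination of the two bounds, with a small fixed weight on the second, yields

$$M_\perp(x)\ge c\,T_0+c\,|\nu(x)|-C\delta . \tag{9}$$

The ends of the cloud thus act as two wells for the antisymmetric excitations.

## IV. Edge doublets in the Bogoliubov spectrum

Consider the operator

$$\mathcal H=-\partial_s^2-s+2\gamma\,q(s)^2 . \tag{10}$$

Its potential grows as $|s|$ outside the cloud and as $(2\gamma-1)s$ inside, so it is confining by Eq. (6). It is positive, because $-\partial_s^2-s+q^2$ annihilates the positive function $q$. We denote its simple eigenvalues by $0<E_0<E_1<\dots$ and its normalized eigenfunctions by $F_n$.

Our main result is that for every fixed $n=0,1,\dots$ the $n$th frequencies of the two types obey

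$$\omega_n^{B,C}=\Delta+E_n\,\delta+o(\delta). \tag{11}$$

In physical units $\delta=[(\mu-e_0)(\hbar\omega_x)^2]^{1/3}$. With the normalization $\int_{x>0}|\Phi|^2ds\,dy=1$ and a suitable sign, the modes satisfy

$$\Phi_n^{B,C}\to F_n(s)\chi_1(y)\,\mathbf e\ \ \text{in }L^2,\qquad \int_{x>0} e^{2|s|}|\Phi_n^{B,C}|^2ds\,dy\le C . \tag{12}$$

To prove this, fix $t$ and consider $\mathcal M=M(\Delta+\delta t)/\delta$ in the coordinate $s$. On trial states $F(s)\chi_1\mathbf e$ with smooth, compactly supported $F$, Eq. (4) shows that the quadratic form of $\mathcal M$ tends to that of $\mathcal H-t$.

Conversely, take normalized states on which the form of $\mathcal M$ is bounded above. Since $|\nu|/\delta\ge|s|/2$ for $x>0$, Eq. (9) gives

$$\|\partial_s\Phi\|^2+\langle\Phi,|s|\Phi\rangle+\delta^{-1}\langle\Phi,T_0\Phi\rangle\le C .$$

A subsequence therefore converges in $L^2$ to some $F(s)\chi_1\mathbf e$. For $|s|$ beyond a large constant, $M_\perp$ is nonnegative by Eq. (9) and can be dropped. On the remaining strip we drop $T_0\ge0$ and use Eq. (4) with Fatou's lemma. The lower limit of the form is then at least $\langle F,(\mathcal H-t)F\rangle$.

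By the min-max principle, the $n$th eigenvalue of $\mathcal M$ tends to $E_n-t$ for either boundary condition. Counting negative eigenvalues gives Eq. (11).

The same compactness applies to the modes themselves. Testing the mode equation against the trial states above shows that every limit solves $\mathcal HF=E_nF$, which proves the first part of Eq. (12). For the second part we use Agmon's identity [13],

$$\langle e^\varphi\Phi,M(\omega)e^\varphi\Phi\rangle=\frac{\epsilon^2}{2}\|\varphi'e^\varphi\Phi\|^2, \tag{13}$$

valid for a mode and any bounded Lipschitz $\varphi(x)$. With $\varphi=\min(|s|,j)$, Eq. (9) gives $\int(c|s|-C)e^{2\varphi}|\Phi|^2\le0$, and we let $j\to\infty$.

The splitting within a doublet is controlled by the action

$$S=\int_{-R}^{R}\sqrt{2G(\nu(x))}\,dx>0 .$$

Appendix C shows that

$$|\omega_n^C-\omega_n^B|\le e^{-[S-o(1)]/\epsilon},\qquad \omega_0^C-\omega_0^B=e^{-[S+o(1)]/\epsilon}. \tag{14}$$

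Here $\sqrt{2G}$ is the imaginary wave number suggested in Ref. [5], now determined by the full transverse problem.

These results also suggest why the degeneracy in Ref. [4] is most pronounced at intermediate barriers. At fixed $\nu_0$, the action $S$ vanishes as $V_b\to0$, because the Kohn mode gives $G=0$. It also vanishes as $V_b\to\infty$. Indeed, $\int W\phi_\nu^2\le(e_0+\nu)\int\phi_\nu^2$ and $e_0=O(\ln V_b)$, so the fraction of atoms in $|y|<1$ tends to zero. The trial state $(\theta\phi_\nu,0)$, with $\theta(y)$ odd and equal to $\pm1$ for $|y|>1$, then gives $G\to0$. Thus $S$ is largest at a finite barrier height.

For well separated wells $\chi_1^2\approx\chi_0^2$, so $\gamma\approx1$. Equation (10) is then the Hartree-Fock well discussed in Ref. [10]. It does not govern the Bogoliubov modes of a single condensate, but it does govern those of the junction.

## V. Dynamics of the population imbalance

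Let $\hat Z=-\mathrm{sgn}\,y$. We prepare the ground state with a weak offset potential proportional to $\hat Z$ and remove the offset at $t=0$. The initial perturbation is proportional to $L_+^{-1}\hat Z\psi$. With modes normalized by $\langle a_k,b_k\rangle=1$ on the whole plane, linear response gives

$$\frac{Z(t)}{Z(0)}=\sum_kA_k\cos\omega_kt,\qquad A_k=\frac{D_k^2}{\omega_k\mathcal X},\qquad \mathcal X=\sum_k\frac{D_k^2}{\omega_k}.$$

Here $D_k=\langle\hat Z\psi,b_k\rangle$ are the excitation amplitudes of Ref. [4]. Let $d_j(\nu)$ be the same amplitudes for the transverse problem. We show that, uniformly on bounded time intervals,

$$\frac{Z(t)}{Z(0)}\to\frac1{\mathcal X_0}\int_{-R}^Rdx\sum_j\frac{d_j^2}{\Omega_j}\cos\Omega_jt . \tag{15}$$

The quantities $d_j$ and $\Omega_j$ are evaluated at $\nu(x)$, and $\mathcal X_0=\lim\mathcal X$ is the value of the integral at $t=0$.

For $\tau\ge0$, solve

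$$L_+b+\tau a=\hat Z\psi,\qquad L_-a-\tau b=0 .$$

Expansion in modes gives $\langle\hat Z\psi,b\rangle=\sum_kD_k^2\omega_k/(\omega_k^2+\tau^2)$. The equations also imply

$$\langle a,L_-a\rangle+\langle b,L_+b\rangle=\langle\hat Z\psi,b\rangle .$$

The lowest odd eigenvalue of $l_-(\nu)$ has a positive lower bound for $\nu\le\nu_0$. By Eq. (2), $L_\mp\ge c$ for small $\epsilon$. Hence $a$ and $b$ are bounded in $L^2$, and so is their transverse energy.

We test the equations against smooth functions of compact support and use Eq. (3). Every weak limit of $(a,b)$ then solves the transverse version of the equations at almost every $x$, and that solution is unique. Since $\psi$ converges strongly, $\langle\hat Z\psi,b\rangle$ converges. The total masses and the Stieltjes transforms of the spectral measures therefore converge. This implies weak convergence of the measures, and hence Eq. (15).

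Equation (15) proves the local density picture used in Ref. [6] and supplies the correct local frequencies. The lowest band starts at $\Delta$ rather than at zero.

By Eq. (6), $\Omega_0(\nu)$ is a nonconstant analytic function, and $d_0\ne0$ by positivity of the mode. This band therefore contributes a continuous spectrum of some weight $A_*>0$. In the limit, any fixed number of modes carries at most the weight $1-A_*$. The small number of active modes seen in Ref. [4] is thus a property of the finite length.

The weights of the individual edge modes follow from Eqs. (4) and (12). The exponential bound in Eq. (12) and the polynomial bound on $U$ control the tails of the overlap integral. We obtain

$$\frac{A_n^B}{\delta^2}\to\frac{2}{Rg_0\Delta\mathcal X_0}\Big(\int\chi_0|\chi_1|\,dy\Big)^2\Big(\int qF_n\,ds\Big)^2 . \tag{16}$$

Because $q$ and $F_0$ are positive, the lowest edge mode always appears in $Z(t)$, with a weight proportional to $\omega_x^{4/3}$.

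## VI. One-dimensional model for weak coupling

Equation (11) is taken at a fixed barrier, so it refers to $\delta\ll\Delta$. For high barriers the two energies can be comparable. We treat this crossover for two one-dimensional GPEs with a constant coupling $K$, which is the two-component model of Ref. [4] without the nonlinear coupling terms.

The antisymmetric modes now obey Eq. (5) with $h$ replaced by $2K$. Here $\psi$ is the ground state of one condensate and $\nu_0=\mu+K$. Let $\epsilon\to0$ with $\kappa=2K/\delta>0$ fixed. Then

$$\omega_n^{B,C}/\delta\to\Lambda_n(\kappa), \tag{17}$$

where $\Lambda_n^2$ are the eigenvalues of $(\mathcal L_-+\kappa)(\mathcal L_++\kappa)$ and $\mathcal L_\mp=-\partial_s^2-s+(2\mp1)q^2$.

The proofs of Eqs. (2) and (4) apply in one dimension with $\phi_\nu^2=\max(\nu,0)$, and Eq. (4) becomes locally uniform (see also Ref. [11]). On smooth functions of compact support, $L_\mp/\delta$ therefore tends to $\mathcal L_\mp+\kappa$. Since $L_\mp/\delta\ge\kappa$, the inverse square roots, extended by zero to $x<0$, converge strongly.

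Equation (2) also gives $L_+/\delta\ge-\partial_s^2+|s|/2-12$. The operators $(L_+/\delta)^{-1/2}$ are thus collectively compact and converge in norm. The product $\delta L_+^{-1/2}L_-^{-1/2}$ then converges in norm as well. Its singular values are $\delta/\omega_n$, which proves Eq. (17).

## VII. Conclusions

We have shown that the two-dimensional GPE of a long junction has edge doublets for every nonzero barrier and every density. Their origin is the inequality (6), which makes the ends of the cloud the places of lowest local Josephson frequency. Equations (11) and (14)–(16) give their frequencies, splittings and weights, together with the limiting population signal.

The results are asymptotic and concern linear excitations in mean-field theory. We have not estimated the rate of convergence, so we make no claim about accuracy at the parameters simulated in Ref. [4]. The lower bound on the splitting is proved only for the lowest doublet, and the crossover $\Delta\sim\delta$ only in the one-dimensional model. An extension to three dimensions would require an analogue of Eq. (6) for two transverse coordinates.

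## Appendix A: The transverse inequalities

We work on $y>0$, and primes denote $\partial_y$. The potential $W$ is strictly convex as a function of $y^2$, and $W'/y<1$.

All wave functions below, and their derivatives, are bounded by a power of $y$ times $e^{-y^2/2}$. The functions $\chi_0$ and $\phi_\nu$ also have lower bounds of this form. These standard oscillator estimates justify dropping boundary terms at infinity.

### 1. The single-particle states

Put $p=-\chi_0'/\chi_0$ and $w=\chi_1/\chi_0$, so that

$$p'=p^2-2(W-e_0),\qquad w''=2pw'-2\Delta w .$$

Monotonicity properties of such functions are familiar from work on level ordering and eigenvalue ratios [14, 15]. We derive the ones we need.

For real $t$, let $\Theta=\chi_0e^{-ty^2/2}(p-ty)$. Then $\Theta(0)=0$ and

$$\Theta'=\chi_0e^{-ty^2/2}\,[\,t^2y^2-t-2(W-e_0)\,].$$

The bracket is concave in $y^2$, so its sequence of signs is part of $(-,+,-)$. For $t>-1$ we also have $\Theta(\infty)=0$, while for $t\le-1$ the bracket is increasing. In both cases $\Theta$ can change sign only from minus to plus. Since $t$ is arbitrary, $p/y$ is nondecreasing. It is analytic and not constant, hence strictly increasing.

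The relation $(\chi_0^2w')'=-2\Delta\chi_0\chi_1$ gives $w'>0$. Next,

$$[\chi_0^2(yw'-w)]'=2y\chi_0^2w\,(p/y-\Delta).$$

The bracket on the left vanishes at both ends. Therefore $p/y$ crosses $\Delta$ at one point $y_c$, and $yw'<w$ everywhere.

For $y\le y_c$ we have $w''\le2\Delta(yw'-w)<0$. For $y>y_c$ we have $p'\ge p/y>\Delta$, so $(\chi_0^2w'')'=2\chi_0^2(p'-\Delta)w'>0$. Since $\chi_0^2w''$ vanishes at infinity, it is negative there too. Thus

$$w'>0,\qquad (w/y)'<0,\qquad w''<0 . \tag{A1}$$

The function $k(y)=\chi_0^4(y/\sqrt2)/\chi_0^2(y)$ is strictly increasing, because $p/y$ is. Equation (A1) gives $w^2(y/\sqrt2)\ge w^2(y)/2$. We rescale $y$ and apply Chebyshev's inequality to $k$ and $w^2$ in the probability measure $\chi_0^2dy$ on the whole line:

$$\int\chi_0^4w^2\ge\frac1{2\sqrt2}\int k\,w^2\chi_0^2>\frac1{2\sqrt2}\int k\chi_0^2=\frac12\int\chi_0^4 .$$

This proves $\gamma>1/2$.

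### 2. The condensate profile

Put $\phi=\phi_\nu$, $\rho=\phi^2$, $P=-\phi'/\phi$ and $f=p-P$. Subtracting the Riccati equations for $p$ and $P$ gives $f'=(p+P)f+2(\rho-\nu)$. Equivalently,

$$(\phi\chi_0f)'=2(\rho-\nu)\phi\chi_0,\qquad (\rho f)'=\rho\,[f^2+2(\rho-\nu)] . \tag{A2}$$

We have $l_+\phi'=-W'\phi$ and $l_+>0$. Hence $\int W'\phi\phi'<0$ over every nodal interval of $\phi'$. Since $W'$ can change sign only from minus to plus, $\phi'$ can change sign only from plus to minus. So $\rho$ has a single maximum on $y\ge0$.

The function $\phi\chi_0f$ vanishes at both ends. By Eq. (A2), the set where $\rho\ge\nu$ is therefore a nontrivial interval $[y_1,y_2]$, and there is a point $y_*\in[y_1,y_2)$ such that

$$f\le0\ \text{on }[0,y_*],\qquad f\ge0\ \text{on }[y_*,\infty),\qquad f(y_*)=0,\qquad f'(y_*)\ge0 .$$

Moreover, $\rho>\nu$ on $(y_*,y_2)$, and $\rho$ decreases beyond $y_2$.

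### 3. The lowest mode

Write the lowest odd mode as $(a,b)=(\phi\alpha,\phi\beta)$, with $\alpha,\beta>0$, and abbreviate $\Omega=\Omega_0(\nu)$. With $\mathcal A=-\frac12\partial_y^2+P\partial_y$ we have

$$\mathcal A\alpha=\Omega\beta,\qquad(\mathcal A+2\rho)\beta=\Omega\alpha,\qquad\mathcal Aw=\Delta w-fw' .$$

For $r=-\beta'/\beta$ the second equation gives

$$(\rho r)'=\rho\,(r^2-4\rho+2\Omega\alpha/\beta)\ge\rho\,(r^2-4\rho). \tag{A3}$$

We claim that

$$\Sigma\equiv f^2+\rho-rf\ge0\quad\text{for }y>y_*, \tag{A4}$$

with strict inequality on $(y_*,y_2)$.

Beyond $y_2$ the density decreases. If $\rho r>2\rho^{3/2}$ at some point there, Eq. (A3) forces $\rho r$ to increase and to diverge at finite $y$, which is impossible. Hence $r\le2\sqrt\rho$ and $\Sigma\ge(f-\sqrt\rho)^2$.

For the remaining interval, let $X=\rho(r+6f)$. Equations (A2) and (A3) give

$$\rho X'\ge\rho^2(r^2+6f^2)+8\rho^3-12\nu\rho^2\ge\frac{X^2}{7}-4\nu^3 .$$

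The same divergence argument shows that $X\le\sqrt{28\nu^3}$ everywhere. For $f\ge0$ it follows that

$$\rho^2f(r-f)=\rho f\,(X-7\rho f)\le\nu^3 .$$

Thus $\rho^2\Sigma\ge\rho^3-\nu^3>0$ on $(y_*,y_2)$, which proves Eq. (A4).

Now put $Y=\Delta\beta+\Omega\alpha>0$ and define

$$B_1=\rho\,(wY'-w'Y),\qquad B_2=\rho\,[\beta(fw')'-fw'\beta'],\qquad B_3=-2\rho\beta fw'' .$$

Using $(\rho z')'=-2\rho\mathcal Az$ for any function $z$, we find

$$\begin{aligned}
B_1'&=2\rho\,[(\Delta^2-\Omega^2)\beta w+2\Delta\rho\beta w-fw'Y],\\
B_2'&=2\rho\,[\Omega\alpha fw'-\beta(\mathcal A+2\rho)(fw')],\\
B_3'&=-2\rho\beta\,[fw'''+w''(f^2+2\rho-2\nu-rf)] .
\end{aligned}$$

The relations $f''=2fp'+2Pf'-4P\rho$ and $w'''=2(p'-\Delta)w'+2pw''$ give

$$(\mathcal A+2\rho+\Delta)(fw')=-fw'''+(2\nu-\rho)w''+2\Delta\rho w .$$

The sum $B=B_1+B_2+B_3$ therefore satisfies

$$B'=2\rho\beta\,[(\Delta^2-\Omega^2)w-w''\Sigma]. \tag{A5}$$

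Suppose that $\Omega\le\Delta$. By Eqs. (A1) and (A4), $B'\ge0$ for $y>y_*$, with strict inequality on $(y_*,y_2)$. Since $B(\infty)=0$, we get $B(y_*)<0$.

On the other hand, $B_1(0)=0$, and $B_1'\ge0$ on $(0,y_*)$ because $f\le0$ there. At $y_*$ we have $B_2=\rho\beta f'w'\ge0$ and $B_3=0$. Hence $B(y_*)\ge0$. This contradiction proves $\Omega_0>\Delta$.

## Appendix B: The ground state

*Lower bound.* Fix $x_0$ with $\nu'=\nu(x_0)-4\delta>0$. On the strip $|x-x_0|<\ell$ we have $\nu(x)\ge\nu(x_0)-3\delta/2$. Since $3/2+\pi^2/4<4$, the function

$$\psi_1=\cos[\pi(x-x_0)/2\ell]\,\phi_{\nu'}(y)$$

is a subsolution of Eq. (1) on the strip. Let $z=\max(\psi_1-\psi,0)$, extended by zero. The operator $L_-$ annihilates $\psi>0$, so it is nonnegative on functions of any parity. Therefore

$$0\le\langle z,L_-z\rangle\le\int z\,\psi_1(\psi^2-\psi_1^2)\le0 .$$

This forces $z=0$, which gives Eq. (2).

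*Bulk limit.* Let $\mathcal E_\nu(z)=\langle z,(h-\nu)z\rangle+\frac12\int z^4dy$. Completing the square gives

$$\mathcal E_\nu(z)+\tfrac12\int\phi_\nu^4\,dy=\langle z,l_-(\nu)z\rangle+\tfrac12\int(z^2-\phi_\nu^2)^2dy\ge0 . \tag{B1}$$

The ground state minimizes $\frac{\epsilon^2}{2}\|\partial_x\psi\|^2+\int\mathcal E_{\nu(x)}(\psi)\,dx$. As a trial state we use $\phi_{\nu(x)}$, cut off smoothly in an arbitrarily small neighborhood of $\pm R$. It follows that the $x$ integral of Eq. (B1), evaluated on $\psi$, tends to zero.

The last term of Eq. (B1) then gives local $L^2$ convergence. The bound $l_-\ge W-e_0-\nu$ and the maximum principle $\psi^2\le\mu$ control the tails.

Finally, $\psi$ decreases with $|x|$, by symmetric rearrangement and uniqueness. Elliptic estimates in the variables $(x/\epsilon,y)$ bound $\partial_y\psi$ locally. Since the limit is continuous, the convergence is locally uniform. This proves Eq. (3).

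*Edge limit.* The function $U$ solves

$$-\partial_s^2U+\delta^{-1}hU+U^3=(\nu/\delta)U .$$

In this paragraph, norms and brackets refer to the $y$ variable. Put $\mathcal K=\delta^{-1}\langle U,hU\rangle+\int U^4dy$ and $A=1+\max(\nu,0)/\delta\le1+|s|$. Applying Eq. (B1) to $\sqrt\delta\,U$ with chemical potential $2A\delta$ gives

$$2A\|U\|^2\le\mathcal K+CA^2 .$$

We multiply the equation for $U$ by $\zeta^2U$, with $\zeta=\mathrm{sech}(s-s_0)$, and integrate over all $s$. Since $|\zeta'|\le\zeta$, we obtain

$$\int\Big(\|\partial_s(\zeta U)\|^2+\zeta^2\mathcal K+\zeta^2\|U\|^2\Big)ds\le C(1+s_0^2).$$

This proves the bounds stated after Eq. (4). It also shows that the component of $U$ orthogonal to $\chi_0$ vanishes locally, and that along a subsequence $U\to Q(s)\chi_0/\sqrt{g_0}$ on bounded strips.

Projection of the equation on $\chi_0$ gives $Q''=Q^3-sQ$, and Eq. (2) gives $Q^2\ge s-4$. For $s<0$ we have $Q\ge0$ and $Q''\ge|s|Q$, so the polynomial bound forces $Q(-\infty)=0$.

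Hastings and McLeod [12] proved that every such solution is asymptotic to a multiple of $\mathrm{Ai}(-s)$. One positive multiple gives $q$. Smaller multiples give solutions that tend to zero as $s\to+\infty$, and larger ones give solutions that diverge at finite $s$. Hence $Q=q$, which proves Eq. (4).

## Appendix C: The doublet splitting

We adapt the standard treatment of semiclassical double wells [13, 16] to the matrix operator $M$. The modes are normalized in $L^2(dx\,dy)$ on $x>0$, and $\eta>0$ is small.

*Upper bound.* In Eq. (13) choose

$$\varphi(x)=\frac{1-\eta}{\epsilon}\int_x^{R-\eta}\sqrt{2G(\nu(x'))}\,dx'$$

for $x<R-\eta$, and $\varphi=0$ otherwise. For small $\epsilon$, Eqs. (7) and (8) show that $M_\perp+(\Delta-\omega)\sigma_x-\epsilon^2\varphi'^2/2$ exceeds a positive constant on $x<R-\eta$. Elsewhere it exceeds $-C\delta$. Thus $e^\varphi\Phi$ and $\epsilon\,\partial_x(e^\varphi\Phi)$ are bounded in $L^2$. On $0<x<\eta$, the norms of $\Phi$ and $\epsilon\,\partial_x\Phi$ are therefore at most $Ce^{-\varphi(\eta)}$.

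Let $\theta(x)$ rise smoothly from 0 to 1 on this interval. The two mode equations give

$$(\omega_n^C-\omega_n^B)\langle\Phi^C,\theta\sigma_x\Phi^B\rangle=\frac{\epsilon^2}{2}\int\theta'\,(\Phi^B\cdot\partial_x\Phi^C-\Phi^C\cdot\partial_x\Phi^B).$$

The overlap on the left tends to one by Eq. (12). Since $2\epsilon\varphi(\eta)\to S$ as $\eta\to0$, the first part of Eq. (14) follows.

*Lower bound.* Let $\Phi=(a,b)$ be the lowest B mode, and write the lowest C mode as $\Phi^C=(w_1a,w_2b)$. Integration by parts, with nonnegative terms dropped, gives

$$(\omega_0^C-\omega_0^B)\langle\Phi^C,\sigma_x\Phi^C\rangle=\langle\Phi^C,M(\omega_0^B)\Phi^C\rangle\ge\frac{\epsilon^2}{2}\int a^2(\partial_xw_1)^2 .$$

We have $w_1=0$ at $x=0$. By Eq. (12), for at least half of the values $y\in(1,2)$, the ratio $w_1$ exceeds $1/2$ somewhere in $|s|<1$. The Cauchy-Schwarz inequality then yields

$$\omega_0^C-\omega_0^B\ge c\,\epsilon^2\min a^2, \tag{C1}$$

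where the minimum is over $0\le x\le R+\ell$ and $1\le y\le2$.

To bound $a$, cover $[-d,R+d]$ by adjacent intervals $J$ of length $d$, with centers $x_J$. Let $\Xi_J$ be the positive lowest eigenvector of $T(\nu(x_J))$ on $0<y<y_0$ with Dirichlet conditions. We choose $y_0>2$ so large that its eigenvalue is at most $G(\nu(x_J))+\eta$, and define

$$k_J(x)=\int_0^{y_0}\Xi_J\cdot\Phi\,dy>0 .$$

Take $d$ and then $\epsilon$ small. Equation (3) and $\omega_0^B>\Delta$ imply that, on $J$ and its two neighbors,

$$k_J''\le\varkappa_J^2k_J,\qquad \varkappa_J=\epsilon^{-1}\sqrt{2G(\nu(x_J))+4\eta}\,.$$

The boundary term at $y_0$ has the favorable sign and has been dropped. Riccati comparison for the positive function $k_J$ gives $|k_J'/k_J|\le\varkappa_J\coth(\varkappa_Jd)$ on $J$.

All components of all $\Xi_J$ vanish linearly at the two ends. The different $k_J$ are therefore comparable, with constants independent of $\epsilon$. By Eq. (12), they exceed a constant at some point of the edge layer. Propagating inwards from that point, we find throughout the covered range

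$$k_J(x)\ge c\,\exp\Big[-(1+o(1))\,d\sum_{J'}\varkappa_{J'}\Big]. \tag{C2}$$

The sum $\epsilon d\sum_{J'}\varkappa_{J'}$ tends to $S/2$ as $\eta,d\to0$.

Finally, consider a rectangle of width 4 in $x/\epsilon$, with $0<y<y_0+1$. Let $\mathcal G$ be the Dirichlet Green operator of $-\frac12\nabla^2+C$ on it, where $C$ bounds the potentials in $L_\mp$. The mode equations give $a\ge\omega\,\mathcal Gb$ and $a\ge\omega^2\mathcal G^2a$.

Take an observation point on the central line with $1\le y\le2$. For source points in the central half of the rectangle with $y'<y_0$, both kernels are at least $cy'$. Hence $a$ exceeds a constant times a local average of $k_J$. Equations (C1) and (C2) then give the matching lower bound in Eq. (14).
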